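\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bP}{\overline\Pi}
\newcommand{\sym}{\mathrm{sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The quintic energy inequality for 2D gravity waves]{A short proof of the quintic energy inequality\\ for 2D gravity waves}
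\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Ionescu and Pusateri proved that the high order energies of two-dimensional gravity waves on a torus of size $R$ grow at a rate controlled by the cube of an $L^\infty$-type norm, uniformly in $R$ and without smallness of the energy. We give a short, self-contained proof of this inequality, for all real Sobolev exponents in their range. Our energy is defined by fractional powers of a Toeplitz operator whose symbol is the Taylor coefficient. Its quartic increment has a one-line symbol, which contains no Benjamin--Feir interactions and can be divided by the phase explicitly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The gravity water waves system}
Consider an incompressible, irrotational fluid of infinite depth, moving under unit gravity and without surface tension. At time $t$ it fills the region below the graph of a function $h(\cdot,t)$ on $\T=\R/(2\pi R\Z)$, $R\geq1$. Let $\phi$ be the trace of the velocity potential and $G(h)$ the Dirichlet--Neumann operator. The Euler equations are equivalent to
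\begin{equation}\label{WW}
\pa_th=G(h)\phi,\qquad \pa_t\phi=-h-\frac12\phi_x^2+\frac{(G(h)\phi+h_x\phi_x)^2}{2(1+h_x^2)},
\end{equation}
and they conserve $\cH=\frac12\int_\T(\phi\,G(h)\phi+h^2)\,dx$; see \cite{La}. The vertical and horizontal velocities on the surface, and Alinhac's good unknown, are
\[
B=\frac{G(h)\phi+h_x\phi_x}{1+h_x^2},\qquad V=\phi_x-Bh_x,\qquad \omega=\phi-T_Bh,
\]
where $T$ is the paraproduct recalled in Section \ref{SecPre}.

\subsection{Motivation and earlier work}
The system \eqref{WW} has no three-wave resonances, and this leads to energies with quartic increments \cite{Wu09,IP,AD,HIT}. It does have nontrivial four-wave resonances, named after Benjamin and Feir. Dyachenko--Zakharov \cite{DZ} and Craig--Worfolk \cite{CW} found by formal calculations that their coefficients vanish. Energies with quintic increments were then constructed by Berti--Feola--Pusateri \cite{BFP} on a fixed torus, and by Wu \cite{Wu20} on the line.

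For wave turbulence one needs an inequality that is uniform in $R$ and in which the Sobolev norm, which is large, appears only twice. Deng, Ionescu and Pusateri proved such an inequality in \cite{DIP} and applied it to random data in \cite{DIP2}. Their proof, the only one we know, paralinearizes the system to cubic order and arrives at twenty quartic symbols. It then checks the regularity of these symbols case by case, and verifies by a long calculation that their sum vanishes at the Benjamin--Feir resonances. Here we show that a different choice of energy removes all of these steps.

\subsection{The quintic energy inequality}
We prove the following form of \cite[Theorem 1.1]{DIP}.

\begin{theorem}\label{Main}
For every real $N\geq6$ there are constants $\e_0,C>0$ with the following property. Let $R\geq1$ and let $(h,\phi)\in C([T_1,T_2]:H^N\times H^N)$ solve \eqref{WW}. Assume that
\[
\cN(t):=\big\|(h+i|\pa_x|^{1/2}\omega)(t)\big\|_{H^N}
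\]
is bounded on $[T_1,T_2]$, and that for a continuous function $\e$
\begin{equation}\label{small}
\|h(t)\|_{W^{4,\infty}}+\|\phi_x(t)\|_{W^{3,\infty}}+\sup_{x\neq x'}\frac{|\phi(x,t)-\phi(x',t)|}{|x-x'|^{1/2}}\leq\e(t)\leq\e_0 .
\end{equation}
Then, for all $t_1\leq t_2$ in $[T_1,T_2]$,
\begin{equation}\label{growth}
\cN(t_2)^2\leq C\cN(t_1)^2+C\int_{t_1}^{t_2}\e(t)^3\cN(t)^2\,dt .
\end{equation}
\end{theorem}

\subsubsection{Remarks and main ideas}\

\smallskip
(1) {\it Comparison with \cite{DIP}.} The hypotheses there include $\cN(t)\leq A$ and
\[
\|h(t)\|_{\dot W^{N_1,0}}+\||\pa_x|^{1/2}\phi(t)\|_{\dot W^{N_1-1/2,0}}\leq\e(t)\ll1
\]
for some $N_1\in[4,N-2]$, where $\|f\|_{\dot W^{r,0}}$ is the modulus of the mean of $f$ plus $\sum_{j\in\Z}(1+2^{rj})\|P_jf\|_{L^\infty}$. The conclusion is \eqref{growth} with $A^2$ in place of $\cN(t)^2$ in the integral. By Bernstein's inequality these norms control the left side of \eqref{small}, so Theorem \ref{Main} contains that result in full. We use no lemma from \cite{DIP}. The lifespan bounds that are deduced there from the energy inequality are not revisited.

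\smallskip
(2) {\it The energy.} In conformal variables the system takes the exact form $\cD^2w+Lw=F$. Here $\cD$ is the holomorphic part of the material derivative, $L$ is a positive Toeplitz operator of order one, and $F$ is cubic and loses no derivatives. The commutator $[\cD,L]$ is quadratic. The energy defined by any power of $L$ therefore has a quartic increment, and no first normal form is needed.

\smallskip
(3) {\it Resonances.} Every quartic term in this increment has two holomorphic and two antiholomorphic factors. A Benjamin--Feir quartet has three frequencies of the same sign, so it does not occur. If $\tau_1,\dots,\tau_4$ are the time frequencies, the constraint is $\tau_1^2+\tau_2^2=\tau_3^2+\tau_4^2$ and the phase is $\tau_1+\tau_2-\tau_3-\tau_4$. We divide by this phase using cubic interpolation, and remove the quartic terms with a single correction.

\smallskip
(4) {\it Sources.} The closest earlier work is Wu's \cite[Section 2]{Wu20}. The operator $\cD$, the pairing in Section \ref{SecEn}, and the fact that $\cD$ commutes with a Toeplitz operator up to quadratic terms all come from that paper, whose quintic energies are built from integer powers of $\cD$. What we add is the use of powers of the operator with the full Taylor coefficient. This reaches real exponents, gives bounds with only two $L^2$ factors, and leads to the explicit division. The equations \eqref{beq}--\eqref{uY} go back to \cite{Wu97,HIT}. The kernel $\kappa$ in \eqref{kernels} and the sign rule in (3) are known in the formal Hamiltonian theory; see \cite{DKZ}, and Simson \cite{Si} for an explanation by symmetry. Measuring Sobolev norms through resolvents is familiar from integrable equations \cite{KVZ}, and correction terms of our type appear in \cite{CKSTT}. We follow \cite{DIP} in estimating quartic forms through $L^1$ norms of kernels, and in controlling low frequencies by $\cH$.

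\subsection{Organization}
Section \ref{SecPre} contains the multilinear estimates. In Section \ref{SecConf} we derive the equations in conformal variables, and in Section \ref{SecEn} we compute the energy increment. In Section \ref{SecCor} we construct the correction and prove Theorem \ref{Main}. The estimates for the change of variables are proved in Section \ref{SecTech}.

\section{Preliminaries}\label{SecPre}

\subsection{Notation}
Implicit constants may depend on $N$, but not on $R$ or $t$. We write $\e=\e(t)$, $\cN=\cN(t)$, and $\|\cdot\|_p$ for the norm of $L^p(\T)$, always with $p\in\{2,\infty\}$. We let $\delta_yf=f(\cdot+y)-f$. Convolution kernels are kernels on $\R$ acting on periodic functions.

Fix a smooth even function $\varphi$, supported in $[-8/5,8/5]$ and equal to $1$ on $[-5/4,5/4]$. Let $P_{\leq j}$ and $P_j$, $j\in\Z$, have symbols $\varphi_{\leq j}(k)=\varphi(k/2^j)$ and $\varphi_j=\varphi_{\leq j}-\varphi_{\leq j-1}$. The paraproduct $T_fg$ has symbol $\sum_j\varphi_{\leq j-20}(k)\varphi_j(k'+k/2)$, where $k$ and $k'$ are the frequencies of $f$ and $g$.

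Let $\Pi$ and $\bP$ be the projections on strictly negative and strictly positive frequencies. We call $f$ {\it holomorphic} if $\Pi f=f$; in this case $|\pa|f=i\pa f$. The operator $\Pi$ is not bounded on $L^\infty$, but $P_j\Pi$ is, and
\begin{equation}\label{Bern}
\|\pa\Pi f\|_p+\|\pa\bP f\|_p\lesssim\la\|f\|_p\qquad\text{if $f$ has spectrum in }[-\la,\la].
\end{equation}

\subsection{Function classes}
The following classes track the large and the small norm together.

\begin{definition}
Let $d\in\frac12\Z$, $-1\leq d<N-1$, and $\beta>0$. We write $f\in\beta\cS_d$ if $f=\sum_{j\geq0}f_j$, where the {\it piece} $f_j$ has spectrum in $\{|k|\lesssim2^j\}$ and
\begin{equation}\label{piece}
\|f_j\|_2\lesssim\beta\cN\gamma_j2^{(d+1-N)j},\qquad\|f_j\|_\infty\lesssim\beta\e\,2^{(d-9/4)j},\qquad\sum_j\gamma_j^2\leq1 .
\end{equation}
\end{definition}

The sequence $\gamma_j$ may change from line to line. Since $N-1-d>0$, \eqref{piece} implies $\|f\|_{H^{N-1-d}}\lesssim\beta\cN$. For $d\leq1$, membership in $\beta\cS_d$ is equivalent to this bound together with $\|f\|_{C^{9/4-d}}\lesssim\beta\e$, and we then take $P_{\leq0}f,P_1f,P_2f,\dots$ as pieces. By \eqref{Bern}, if $f\in\Pi\cS_d$ and $d<N-2$, then $\pa f\in\cS_{d+1}$, with holomorphic pieces.

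\begin{lemma}\label{Sum}
Let $f^l\in\cS_{d_l}$ for $1\leq l\leq n$, and let $g=\sum g_{j_1\dots j_n}$, where $g_{j_1\dots j_n}$ has spectrum in $\{|k|\lesssim2^{\max j_l}\}$. Assume that for each term there is an index $*$ such that $j_*\geq\max j_l-C$, $d_*+\sum_{l\neq*}\max(d_l,0)\leq d$, and
\[
\|g_{j_1\dots j_n}\|_p\lesssim\|f^*_{j_*}\|_p\prod_{l\neq*}2^{2j_l}\|f^l_{j_l}\|_\infty .
\]
Then $g\in\e^{n-1}\cS_d$.
\end{lemma}

\begin{proof}
Group the terms according to $j=j_*$, and use $\sum_{j'\leq j+C}2^{2j'}\|f^l_{j'}\|_\infty\lesssim\e2^{j\max(d_l,0)}$.
\end{proof}

In particular $\cS_0\cdot\cS_d\subset\e\cS_d$ for $d\geq0$. Hence convergent power series without constant term act on $\cS_0$, if $\e_0$ is small.

\subsection{Multilinear operators}
We need two nonlocal operators. The first is
\[
\Gamma(f,g):=\frac1{2\pi}\int_\R\frac{\delta_yf\,\delta_yg}{y^2}\,dy=\frac12\big(f|\pa|g+g|\pa|f-|\pa|(fg)\big).
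\]
Its symbol is $\min(|k|,|k'|)$ if $kk'<0$, and $0$ otherwise. Thus, if $f$ and $g$ have no positive frequencies,
\begin{equation}\label{Gam}
\Gamma(f,\bar g)=f|\pa|\bar g-|\pa|\bP(f\bar g)=\bar g|\pa|f-|\pa|\Pi(f\bar g).
\end{equation}
The second is defined for holomorphic $g$ by
\[
\cK(f^1,f^2,g):=\Pi\big[f^1\,\pa\bP(f^2g)\big].
\]
It depends only on $\Pi f^1$ and $\bP f^2$.

\begin{lemma}\label{Ops}
(i) If $d,d'\leq0$, then $\Gamma(\cS_d,\cS_{d'})\subset\e\cS_{\max(d,d')}$.

(ii) If $f^1,f^2\in\cS_0$, then $\|\cK(f^1,f^2,g)\|_2\lesssim\e^2\|g\|_2$. If also $g\in\cS_d$, $d\geq0$, has holomorphic pieces, then $\cK(f^1,f^2,g)\in\e^2\Pi\cS_d$.

(iii) Let $\pa f\in\cS_{d_1+1}$ and $g\in\cS_{d_2}$, with $d_1\leq0\leq d_2\leq1$. Then $[f,P_j]g$, $j\geq1$, satisfies \eqref{piece} with $\beta=\e$ and $d=\max(d_1,d_2-1)$. The same holds with $2^{j/2}|\pa|^{-1/2}P_j$ in place of $P_j$.
\end{lemma}

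\begin{proof}
(i) For $j\geq j'$ we have $\|\Gamma(f_j,g_{j'})\|_p\lesssim2^{j'}\|f_j\|_p\|g_{j'}\|_\infty$. This follows from \eqref{Bern} if $j\leq j'+3$, and otherwise from $\Gamma(f_j,g_{j'})=\Pi f_j\,|\pa|\bP g_{j'}+\bP f_j\,|\pa|\Pi g_{j'}$. Now apply Lemma \ref{Sum}.

(ii) The frequency on which $\pa\bP$ acts is at most that of $f^2$, because $g$ is holomorphic. It is also at most the modulus of that of $f^1$, because of the outer $\Pi$. So for pieces $f^1_{j_1},f^2_{j_2}$ we may insert $P_{\leq\min(j_1,j_2)+C}$ next to $\pa\bP$, which then has norm $\lesssim2^{\min(j_1,j_2)}$ on $L^p$. The first claim follows by summation and the second from Lemma \ref{Sum}.

(iii) Split $f=P_{\leq j-5}f+f^>$. For the first part only the pieces $g_{j'}$ with $|j'-j|\leq3$ contribute, and the kernel of $P_j$ gives the bound $2^{-j}\|\pa f\|_\infty\|g_{j'}\|_p$. For the second part both terms of the commutator are $\lesssim\|f^>\|_p\|g\|_\infty$.
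\end{proof}

\section{The water waves system in conformal variables}\label{SecConf}

From now on we assume the hypotheses of Theorem \ref{Main}.

\subsection{The main variables}
The following lemma is proved in Section \ref{SecTech}.

\begin{lemma}\label{Conf}
The surface has a parametrization $Z(\al,t)=\al+W(\al,t)$, where $w:=\Pi W$ differs from $W$ by a function of $t$. It extends to a conformal map from the lower half plane onto the fluid domain. Let $X=\Re Z$, $\eta=\Im Z=h\circ X$, and $u=(V-iB)\circ X$. Then $u$ is holomorphic, $w=2i\Pi\eta$, $(W,u)\in C^1_t(H^3\times H^2)$, and
\begin{equation}\label{equiv}
\eta\in\cS_{-1},\qquad u\in\cS_{-1/2},\qquad\cN^2\approx\cH+\|w\|_{\dot H^N}^2+\|u\|_{\dot H^{N-1/2}}^2 .
\end{equation}
\end{lemma}

We define
\begin{gather*}
\theta:=1/Z_\al,\qquad Y:=1-\theta=\theta w_\al,\qquad v:=-\Pi(u\bar\theta),\\
a:=\Gamma(u,\bar u),\qquad\dot a:=2\Re\Gamma(iY,\bar u),\qquad\mu:=(1+a)|\theta|^2 .
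\end{gather*}
The function $Y$ is holomorphic, and $\mu$ is the Taylor coefficient in these coordinates. The kinematic boundary condition says that $\bar u-Z_t=bZ_\al$ for a real function $b$. So the material derivative is $D_t=\pa_t+b\pa$, and $D_tZ=\bar u$. For holomorphic $f$ we set
\[
\cD f:=\Pi D_tf,\qquad Lf:=\Pi(\mu|\pa|f),\qquad\dot Lf:=[\cD,L]f .
\]

\subsection{Evolution equations}

\begin{lemma}\label{Eqs}
We have
\begin{gather}
\Pi b=-v,\qquad b_\al=2\Re(\theta\bar u_\al)+\dot a,\label{beq}\\
D_tu=i(1+a)Y-ia,\qquad D_tY=-|\theta|^2u_\al-\theta\dot a.\label{uY}
\end{gather}
Moreover,
\begin{equation}\label{wv}
\cD w=v,\qquad\cD v=-Lw+F,\qquad F:=\Pi\big\{\bar\theta u\big[\pa\bP(\bar uY)-2\pa\bP(u\bar Y)+u\bar Y_\al\big]\big\},
\end{equation}
and, with $\varrho:=|\theta|^2(D_ta+(1+a)\dot a)$,
\begin{equation}\label{Ldot}
\dot Lf=i\Pi(\varrho f_\al)+i\cK(\mu-1,\bar u\theta,f_\al)-i\cK(u\bar\theta,\mu-1,f_\al).
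\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} Since $b=\bar u\theta-Z_t\theta$ is real and $Z_t\theta$ has no positive frequencies, $\bP b=\bP(\bar u\theta)$ and $\Pi b=\Pi(u\bar\theta)$. By \eqref{Gam}, $\pa\bP(\bar u\theta)=\theta\bar u_\al+\Gamma(iY,\bar u)$, which gives \eqref{beq}. From $D_tZ_\al=\bar u_\al-b_\al Z_\al$ we get
\begin{equation}\label{theq}
D_t\theta=\theta(b_\al-\theta\bar u_\al)=\theta(\bar\theta u_\al+\dot a),
\end{equation}
which is the equation for $Y$.

The pressure gradient is normal to the surface, so $D_t\bar u+i=i\mu'Z_\al$ for some real $\mu'$. Taking conjugates and using $bZ_\al=\bar u-Z_t$, we find
\[
\mu'|Z_\al|^2=Z_\al+iZ_\al D_tu=1+\bar u|\pa|u+\big[w_\al+i(Z_\al u_t-Z_tu_\al)\big].
\]
The bracket is holomorphic, and so is $a-\bar u|\pa|u$ by \eqref{Gam}. The real function $\mu'|Z_\al|^2-1-a$ is therefore holomorphic, hence zero. Thus $\mu'=\mu$ and $D_tu=i-i(1+a)\theta$.

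\smallskip
{\bf Step 2.} The formulas for $\Pi b$ and $\bP b$ show that, for any $g$ and any holomorphic $f$,
\begin{equation}\label{proj}
\cD\Pi g=\Pi D_tg-\Pi(u\bar\theta\,\pa\bP g),\qquad\pa D_tf=\pa\cD f+\pa\bP(\bar u\theta f_\al).
\end{equation}
We apply the first identity to $g=i\mu f_\al$, and then use the second in
\[
D_t(\mu f_\al)=(D_t\mu-b_\al\mu)f_\al+\mu\,\pa D_tf .
\]
This gives \eqref{Ldot}, because $D_t|\theta|^2=|\theta|^2(b_\al+\dot a)$ by \eqref{theq}, so that $D_t\mu-b_\al\mu=\varrho$.

\smallskip
{\bf Step 3.} We have $\cD w=\Pi(\bar u-b)=v$ and $Lw=i\Pi((1+a)\bar\theta Y)$. By \eqref{proj} with $g=u\bar\theta$, together with \eqref{uY} and \eqref{theq},
\[
\cD v+Lw=\Pi\big\{\bar\theta\big[ia-u(b_\al-\bar\theta u_\al)+u\,\pa\bP(u\bar\theta)\big]\big\}.
\]
Here $\bP(u\bar\theta)=-\bP(u\bar Y)$. Also, from $b_\al=\pa\bP(\bar u\theta)+\pa(u\bar\theta)-\pa\bP(u\bar\theta)$,
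\[
b_\al-\bar\theta u_\al=\bar u_\al-\pa\bP(\bar uY)-u\bar Y_\al+\pa\bP(u\bar Y).
\]
Hence $\cD v+Lw=F+\Pi\{\bar\theta(ia-u\bar u_\al)\}$. The last term vanishes, since $ia-u\bar u_\al$ has only positive frequencies by \eqref{Gam}.
\end{proof}

The lowest order parts of $\dot L$ and $F$ are
\begin{equation}\label{lead}
\begin{split}
\dot L_2f&:=2i\Pi(\dot a_2f_\al)-i\cK(w_\al,\bar u,f_\al)+i\cK(u,\bar w_\al,f_\al),\qquad\dot a_2:=2\Re\Gamma(iw_\al,\bar u),\\
F_3&:=\Pi\big\{u\big[\pa\bP(\bar uw_\al)-2\pa\bP(u\bar w_\al)+u\bar w_{\al\al}\big]\big\}.
\end{split}
\end{equation}

\begin{lemma}\label{Bounds}
(i) We have $w_\al,Y,\mu-1\in\cS_0$, $b_\al\in\cS_{1/2}$, and
\begin{gather*}
Y-w_\al,\ \dot a,\ D_ta\in\e\cS_0,\qquad a\in\e\cS_{-1/2},\qquad v+u\in\e\Pi\cS_{-1/2},\\
F_3\in\e^2\Pi\cS_{-1/2},\qquad F-F_3\in\e^3\Pi\cS_{-1/2},\qquad\|\delta_yb\|_\infty\lesssim\e\min(|y|,|y|^{1/2}).
\end{gather*}

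(ii) Let $A_0=|\pa|$, $A_1=L-|\pa|$, $A_2=\dot L_2$, $A_3=\dot L-\dot L_2$. Then $A_n$ maps $\Pi\cS_d$ into $\e^n\Pi\cS_{d+1}$ for $-1\leq d<N-2$, and $\|A_nf\|_2\lesssim\e^n\|f_\al\|_2$ for holomorphic $f$.
\end{lemma}

\begin{proof}
{\bf Step 1.} The claims on $w_\al,Y,a,\dot a,\mu,b_\al$ follow from \eqref{equiv}, \eqref{beq}, Lemma \ref{Sum} and Lemma \ref{Ops} (i). By \eqref{beq}, $\|P_jb\|_\infty\lesssim\e\langle2^j\rangle^{-2}$ for all $j\in\Z$. Summing these bounds against $\min(1,2^j|y|)$ gives the estimate on $\delta_yb$.

In $v+u=\Pi(u\bar Y)$ the frequency of $u$ is the larger one, so Lemma \ref{Sum} applies with $d=-1/2$. The same argument works for $F$. In its first term the frequency of $Y$ is dominated by that of $\bar u$, the frequency of $\bar\theta$ by that of $u$, and the frequency on which $\pa\bP$ acts by both. In the other two terms the frequencies of $\bar\theta$ and $\bar Y$ are dominated by the sum of those of the two factors $u$, and the derivative costs at most the frequency of $\bar Y$. In every case a factor $u$ or $\bar u$ carries the top frequency, up to a constant, and the derivative is paid for by another factor. Lemma \ref{Sum} now gives the bounds on $F_3$ and $F-F_3$, since each term of $F-F_3$ contains $\bar\theta-1$, $Y-w_\al$ or the conjugate of the latter.

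\smallskip
{\bf Step 2.} We show that $D_ta-\dot a\in\e^2\cS_0$. Since $D_t\delta_yf=\delta_yD_tf-\delta_yb\,\pa_y\delta_yf$,
\[
D_ta=2\Re\Gamma(D_tu,\bar u)+\mathcal R,\qquad2\pi\mathcal R=-\int_\R\frac{\delta_yb}{y^2}\,\pa_y|\delta_yu|^2\,dy=\int_\R\pa_y\Big(\frac{\delta_yb}{y^2}\Big)|\delta_yu|^2\,dy .
\]
As $D_tu-iY=-ia\theta\in\e\cS_0$, the first term belongs to $\dot a+\e^2\cS_0$. To treat $\mathcal R$, split $b,u,\bar u$ into Littlewood--Paley pieces with indices $j_0,j_1,j_2\geq0$, say with $j_1\geq j_2$. We use
\[
\int_\R\min(1,\la|y|)\min(1,\la'|y|)\,y^{-2}\,dy\lesssim(\la\la')^{1/2}.
\]
If $j_0\leq j_1$, the second formula for $\mathcal R$ bounds the $L^p$ norm by $\|\pa b_{j_0}\|_\infty2^{j_1/2}\|u_{j_1}\|_p2^{j_2/2}\|u_{j_2}\|_\infty$. If $j_0>j_1$, the first formula bounds it by $2^{j_0/2}\|b_{j_0}\|_p2^{j_1}\|u_{j_1}\|_\infty2^{j_2}\|u_{j_2}\|_\infty$. In both cases the top factor, with its weight, satisfies \eqref{piece} with $d=0$, and each of the other two sums is $\lesssim\e$. So $\mathcal R\in\e^2\cS_0$.

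\smallskip
{\bf Step 3.} We now know that $\varrho-2\dot a_2\in\e^2\cS_0$, and that $\mu-1+w_\al+\bar w_\al$ and $u\bar\theta-u$ belong to $\e\cS_0$. Part (ii) follows from \eqref{Ldot}, the product rule, and Lemma \ref{Ops} (ii).
\end{proof}

\section{Energy estimates}\label{SecEn}

\subsection{The energy functional}
We equip the holomorphic functions in $\dot H^{1/2}$ with the inner product
\[
\langle f,g\rangle:=\int_\T|\pa|f\cdot\bar g\,d\al=-i\int_\T f\,\bar g_\al\,d\al .
\]
Since $b$ is real, $\langle\Pi(bf_\al),g\rangle+\langle f,\Pi(bg_\al)\rangle=0$, and therefore
\begin{equation}\label{unit}
\frac d{dt}\langle f,g\rangle=\langle\cD f,g\rangle+\langle f,\cD g\rangle .
\end{equation}
Also $\langle Lf,g\rangle=\int\mu f_\al\bar g_\al\,d\al$. So $L$ defines a positive self-adjoint operator, which lies between $(1-C\e)|\pa|$ and $(1+C\e)|\pa|$. By the L\"owner--Heinz theorem, the power $x^\vt$ is operator monotone for $\vt\in[0,1]$ and reverses the order for $\vt\in[-1,0]$. Hence, for $\vt\in(-1,1]$,
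\begin{equation}\label{LH}
|\langle(L^\vt-|\pa|^\vt)f,g\rangle|\lesssim\e\|f\|_{\dot H^r}\|g\|_{\dot H^r},\qquad r:=(1+\vt)/2\in(0,1].
\end{equation}
We define
\begin{equation}\label{Edef}
E:=\langle L^{2N-2}v,v\rangle+\langle L^{2N-1}w,w\rangle .
\end{equation}
To make this precise, let $(f,s)$ be either $(v,2N-2)$ or $(w,2N-1)$, and write $s=2M+\vt$ with $M\in\Z$ and $\vt\in(-1,1]$. The corresponding term means $\langle L^\vt L^Mf,L^Mf\rangle$. We have $v\in\Pi\cS_{-1/2}$ and $w\in\Pi\cS_{-1}$. So $M$ applications of Lemma \ref{Bounds} (ii) lead in both cases to the class with Sobolev index $r$, and give $\|(L^M-|\pa|^M)f\|_{H^r}\lesssim\e\cN$. With \eqref{LH} and the bound on $v+u$, this shows that
\begin{equation}\label{Eequiv}
E=\|w\|_{\dot H^N}^2+\|u\|_{\dot H^{N-1/2}}^2+O(\e\cN^2).
\end{equation}

\subsection{The quartic increment}
Let $U^\pm:=\frac12(u\pm|\pa|^{-1/2}w_\al)$, and let $U(\pm\sqrt k)$ be the coefficient of $e^{-ik\al}$ in $U^\pm$. Then, summing over real $\tau\neq0$ with $R\tau^2\in\Z$,
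\[
u=\sum_\tau U(\tau)e^{-i\tau^2\al},\qquad w_\al=\sum_\tau\tau U(\tau)e^{-i\tau^2\al}.
\]
For the linearized system, $U(\tau)$ oscillates like $e^{i\tau t}$. We write $k_l=\tau_l^2$ and define
\[
\Lambda[m]:=2\pi R\sum_{k_1+k_2=k_3+k_4}m(\tau_1,\dots,\tau_4)\,U(\tau_1)U(\tau_2)\overline{U(\tau_3)U(\tau_4)} .
\]
Let $m^\sym$ be the average of $m$ over the exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$, so that $\Lambda[m]=\Lambda[m^\sym]$. On the set $k_1+k_2=k_3+k_4$ we put
\begin{equation}\label{kernels}
\Phi:=\tau_1+\tau_2-\tau_3-\tau_4,\qquad\kappa:=\min_lk_l,\qquad\nu:=(k_3-k_2)_+=(k_1-k_4)_+ .
\end{equation}
By considering the sign of $k_3-k_2$ one checks that
\begin{equation}\label{minid}
\min(k_1,k_3)=\kappa+\nu,\qquad\text{that is,}\qquad\kappa=k_3-(k_3-k_1)_+-(k_3-k_2)_+ .
\end{equation}
Finally, with square brackets denoting divided differences, let
\[
\ell(\tau):=\tau|\tau|^{4N-4},\qquad n_l:=\tau_l\ell(\tau_l)=k_l^{2N-1},\qquad\Delta:=\tau_2\tau_4\,\ell[\tau_2,\tau_4].
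\]
Notice that $(\tau_2-\tau_4)\Delta=n_2\tau_4-n_4\tau_2$.

\begin{lemma}\label{Incr}
For $t_1\leq t_2$ we have $E(t_2)-E(t_1)=\int_{t_1}^{t_2}\big(\Lambda[m]+O(\e^3\cN^2)\big)\,dt$, where
\begin{equation}\label{mdef}
m:=i\Phi\nu\Delta+i\kappa m_1,\qquad m_1:=2(\tau_1-\tau_3)\Delta+n_2\tau_1-n_4\tau_3 .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: fractional powers.} Let $G_z=(L+z)^{-1}$, so that $[\cD,G_z]=-G_z\dot LG_z$. We use the formula $x^\vt=\frac{\sin\pi\vt}\pi\int_0^\infty z^{\vt-1}\frac x{x+z}\,dz$ for $0<\vt<1$, and the same formula divided by $x$ for negative powers. It shows that $\langle[\cD,L^\vt]g,g\rangle$ equals
\[
I(g):=\frac{\sin\pi\vt}\pi\int_0^\infty z^\vt\langle\dot LG_zg,G_zg\rangle\,dz\quad\text{if }|\vt|<1,\qquad I(g):=\langle\dot Lg,g\rangle\quad\text{if }\vt=1 .
\]
Let $I_2$ be the same expression with $\dot L_2$ and $G_z^0=(|\pa|+z)^{-1}$ in place of $\dot L$ and $G_z$. The function $g'=(G_z-G^0_z)g$ solves $(L+z)g'=-(L-|\pa|)G_z^0g$. Pairing with $g'$ gives $\|\pa g'\|_2\lesssim\e\|\pa G^0_zg\|_2$. For $|\vt|<1$, Plancherel's theorem gives $\int_0^\infty z^\vt\|\pa G_z^0g\|_2^2\,dz=C_\vt\|g\|_{\dot H^r}^2$. So the $L^2$ bounds in Lemma \ref{Bounds} (ii) imply, for all $\vt\in(-1,1]$,
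\begin{equation}\label{Ibound}
|I_2(g)|\lesssim\e^2\|g\|_{\dot H^r}^2,\qquad|I(g)-I_2(g)|\lesssim\e^3\|g\|_{\dot H^r}^2 .
\end{equation}

\smallskip
{\bf Step 2: the energy identity.} We differentiate \eqref{Edef} using \eqref{unit} and \eqref{wv}. The terms $\pm2\Re\langle L^{2N-1}w,v\rangle$ cancel, and we obtain
\begin{equation}\label{Eid}
\frac{dE}{dt}=\sum_{(f,s)}\Big\{I(L^Mf)+2\Re\sum_{0\leq l<M}\langle L^\vt L^Mf,L^{M-1-l}\dot LL^lf\rangle\Big\}+2\Re\langle L^{2N-2}v,F\rangle .
\end{equation}
The last pairing means $\langle L^\vt L^Mv,L^MF\rangle$.

To justify \eqref{Eid} in integrated form, fix $R$ and replace $L^Mf$ in $E$ by $JL^Mf$, where $J=(1+\delta L)^{-1}$. By the equations, $L^Mf$ is bounded in $H^r$ and its time derivative is bounded in $H^{r-1}$. Since $J$ gains one derivative, the calculation is now legitimate. The two terms above still cancel, because $J$ commutes with $L$. The only new terms are $2\Re\langle L^\vt JL^Mf,[\cD,J]L^Mf\rangle$. By Lemma \ref{Bounds} (ii) we can write $\dot L=L^{1/2}KL^{1/2}$ with $K$ bounded, and then
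\[
L^{\vt/2}[\cD,J]L^{-\vt/2}=-(\delta L)^rJ\cdot K\cdot(\delta L)^{1-r}J .
\]
The two outer factors are contractions that converge strongly as $\delta\to0$, the left one to zero. Since also $J$ converges strongly to the identity, \eqref{Eid} follows by dominated convergence.

\smallskip
{\bf Step 3: the symbol.} By Lemma \ref{Bounds}, \eqref{LH} and \eqref{Ibound}, we make an error $O(\e^3\cN^2)$ if in \eqref{Eid} we replace $L,\dot L,F,v$ by $|\pa|,\dot L_2,F_3,-u$. We compute the symbol of what remains. By \eqref{lead},
\[
\langle\dot L_2f,g\rangle=\int_\T\big[2\dot a_2f_\al-w_\al\,\pa\bP(\bar uf_\al)+u\,\pa\bP(\bar w_\al f_\al)\big]\bar g_\al\,d\al .
\]
Give the indices $1$ and $3$ to the holomorphic and antiholomorphic coefficients, and the indices $2$ and $4$ to $f_\al$ and $\bar g_\al$. Then $\dot a_2$ has symbol $i(\tau_1-\tau_3)\min(k_1,k_3)$, and $\pa\bP$ has symbol $i\nu$. By \eqref{minid} the total is $i(\tau_1-\tau_3)(2\kappa+\nu)$.

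The expression in braces in \eqref{Eid} has become the derivative of $\langle|\pa|^sf,f\rangle$ when $|\pa|$ is perturbed in the direction $\dot L_2$. So it carries the further factor $(k_2^s-k_4^s)/(k_2-k_4)$. The product $f_\al\bar f_\al$ contributes $k_2k_4$ if $f=-u$, and $\tau_2\tau_4$ if $f=w$. We have
\[
k_2k_4\frac{k_2^{2N-2}-k_4^{2N-2}}{k_2-k_4}+\tau_2\tau_4\frac{k_2^{2N-1}-k_4^{2N-1}}{k_2-k_4}=\frac{\tau_2\tau_4(\tau_2+\tau_4)(\ell(\tau_2)-\ell(\tau_4))}{k_2-k_4}=\Delta .
\]
The braces therefore contribute $i(\tau_1-\tau_3)(2\kappa+\nu)\Delta$.

Next, $\langle F_3,g\rangle=-i\int F_3\bar g_\al\,d\al$ has symbol $\nu\tau_2+(k_3-2\nu)\tau_3$, with $\bar g_\al$ in the fourth place. Symmetrizing the second term in $1\leftrightarrow2$ turns $k_3-2\nu$ into $\kappa$, by \eqref{minid}. For $g=-|\pa|^{2N-2}u$ the factor $\bar g_\al$ contributes $-in_4$. Adding the complex conjugate, we see that the last term of \eqref{Eid} contributes
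\[
-in_4(\nu\tau_2+\kappa\tau_3)+in_2(\nu\tau_4+\kappa\tau_1)=i\nu(\tau_2-\tau_4)\Delta+i\kappa(n_2\tau_1-n_4\tau_3).
\]
The two contributions add up to \eqref{mdef}.
\end{proof}

\subsection{Division by the phase}

\begin{lemma}\label{Div}
There is a function $c_1\in C^5(\R^4)$, homogeneous of degree $4N-2$, such that $c:=\nu\Delta+\kappa c_1$ satisfies $m^\sym=i\Phi c^\sym$ on the set $k_1+k_2=k_3+k_4$.
\end{lemma}

\begin{proof}
Let $q(\tau)=\tau^2\ell(\tau)$ and $q_l=q(\tau_l)=\tau_ln_l$. Write $\sim$ for equality after symmetrization. Since $\tau_1-\tau_3=\Phi-(\tau_2-\tau_4)$,
\begin{align*}
m_1&=2\Phi\Delta+n_2(\tau_1-2\tau_4)-n_4(\tau_3-2\tau_2)\\
&\sim2\Phi\Delta+n_2(\Phi-\tau_2)+n_4(\Phi+\tau_4)\sim\Phi(2\Delta+n_2+n_4)-\tfrac12(q_1+q_2-q_3-q_4).
\end{align*}
Let $Q_0+Q_1\tau+Q_2\tau^2+Q_3\tau^3$ be the polynomial that interpolates $q$ at $\tau_1,\dots,\tau_4$. By Newton's formula its coefficients are polynomials in the $\tau_l$ and in divided differences of $q$ of order at most $3$. A divided difference of order $n$ is an integral of $q^{(n)}$ over a simplex, and $q\in C^8$. So $Q_n\in C^5(\R^4)$, and $Q_n$ is homogeneous of degree $4N-1-n$.

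In $q_1+q_2-q_3-q_4$ the terms with $Q_0$ and $Q_2$ cancel, the latter by the constraint. Put $\Sigma=\tau_1+\tau_2$, $\Sigma'=\tau_3+\tau_4$, and $k=k_1+k_2=k_3+k_4$. Then $2(\tau_1^3+\tau_2^3)=3k\Sigma-\Sigma^3$, and likewise for $\Sigma'$. Hence
\[
q_1+q_2-q_3-q_4=\Phi\Psi,\qquad\Psi:=Q_1+\tfrac12Q_3\,(3k-\Sigma^2-\Sigma\Sigma'-\Sigma'^2).
\]
As $\Phi$ and $\kappa$ are symmetric, we can take $c_1=2\Delta+n_2+n_4-\Psi/2$.
\end{proof}

\section{The quartic correction and proof of Theorem \ref{Main}}\label{SecCor}

For the linearized system $\frac d{dt}\Lambda[c]=\Lambda[m]$. We now adapt $\Lambda[c]$ to the nonlinear flow without losing derivatives.

\subsection{Dyadic variables}
For $j\in\Z$ we write $g=O_j(\beta)$ if
\[
\|g\|_2\lesssim\beta\cN\gamma_j\langle2^j\rangle^{1/2-N},\qquad\|g\|_\infty\lesssim\beta\e\langle2^j\rangle^{-2},
\]
where $\gamma_j=1$ for $j\leq0$ and $\sum_{j\geq1}\gamma_j^2\leq1$. With $\rho:=\sqrt{1+a}/|\theta|$ we define
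\[
U_j^\pm:=P_jU^\pm\quad(j\leq0),\qquad U_j^\pm:=\tfrac12\big(P_ju\pm\rho|\pa|^{-1/2}P_jY\big)\quad(j\geq1).
\]

\begin{lemma}\label{Dyad}
We have $U^\pm_j=O_j(1)$, $\pa U^\pm_j=O_j(2^j)$, $|\pa|^{1/2}U_j^\pm=O_j(2^{j/2})$, and
\begin{equation}\label{Ueq}
U_j^\pm-P_jU^\pm=O_j(\e),\qquad D_tU_j^\pm=\pm i\sqrt\mu\,|\pa|^{1/2}U_j^\pm+O_j(\e).
\end{equation}
\end{lemma}

\begin{proof}
The formula $|\pa|^{1/2}f=C\int_\R\delta_yf\,|y|^{-3/2}dy$ gives
\begin{equation}\label{half}
\||\pa|^{1/2}f\|_p^2\lesssim\|f\|_p\|\pa f\|_p,\qquad\|[|\pa|^{1/2},g]f\|_p\lesssim\|g-1\|_{W^{1,\infty}}\|f\|_p .
\end{equation}
All the claims except the evolution equation follow from this, \eqref{equiv} and Lemma \ref{Bounds}. For $j\leq0$ we use here that $w=2i\Pi\eta$.

Let $j\geq1$, $u_j=P_ju$, and $Y_j=|\pa|^{-1/2}P_jY$. We apply $P_j$ and $|\pa|^{-1/2}P_j$ to the two equations \eqref{uY}. The commutators with $b$, $a$ and $|\theta|^2$ are $O_j(\e)$ by Lemma \ref{Ops} (iii). So are $P_ja$ and $|\pa|^{-1/2}P_j(\theta\dot a)$. Thus
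\[
D_tu_j=i(1+a)|\pa|^{1/2}Y_j+O_j(\e),\qquad D_tY_j=i|\theta|^2|\pa|^{1/2}u_j+O_j(\e).
\]
Now $(1+a)/\rho=\rho|\theta|^2=\sqrt\mu$ and $\|D_t\rho\|_\infty\lesssim\e$. Commuting $\rho$ with $|\pa|^{1/2}$ by \eqref{half} gives \eqref{Ueq}.

Let $j\leq0$ and $M_j=|\pa|^{-1/2}\pa P_j\Pi$, so that $2U_j^\pm=P_ju\pm M_jw$. By \eqref{uY} and \eqref{wv},
\begin{align*}
D_tP_ju&=i|\pa|^{1/2}M_jw+[b,P_j]u_\al+iP_j(Y-w_\al-a\theta),\\
D_tM_jw&=i|\pa|^{1/2}P_ju+[b,M_j]w_\al+M_j(u\bar Y).
\end{align*}
In each line the last term is $O_j(\e)$. An integration by parts in the kernel gives $\|[b,P_j]u_\al\|_p\lesssim\|b_\al\|_\infty\|u\|_p$. The bound $|\delta_yb|\lesssim\e|y|^{1/2}$ gives $\|[b,M_j]w_\al\|_p\lesssim\e\|w_\al\|_p$. Finally, $(\sqrt\mu-1)|\pa|^{1/2}U_j^\pm=O_j(\e)$.
\end{proof}

\subsection{Bounds on the symbols}
A {\it block} $\la$ is a choice of signs $\sigma_l$ and sizes $\la_l=2^{j_l}$, for $1\leq l\leq4$. On it we set $\tau_l=\sigma_l\sqrt{k_l}$. Let $\tl_1\geq\dots\geq\tl_4$ be the sizes in decreasing order. Only blocks with $\tl_1\approx\tl_2$ are compatible with the constraint.

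Choose an index $*$ with $\la_*=\tl_1$, and use $k_1+k_2=k_3+k_4$ to regard $k_*$ as a function of the other three variables. Fix $\chi\in C_c^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$. For a symbol $g$ define the kernel $K_g$ by
\[
g\prod_{l=1}^4\chi(k_l/\la_l)=\int_{\R^3}K_g(y)\,e^{-i(k_1y_1+k_2y_2-k_3y_3-k_4y_4)}\,dy,\qquad y_*:=0 .
\]
For arbitrary functions $f_l$ let
\begin{equation}\label{block}
\Lambda_\la[g](f_1,\dots,f_4):=\int_{\R^3}K_g(y)\int_\T f_1(\al+y_1)f_2(\al+y_2)\overline{f_3(\al+y_3)f_4(\al+y_4)}\,d\al\,dy .
\end{equation}
Then $\Lambda[g]=\sum_\la\Lambda_\la[g](P_{j_1}U^{\sigma_1},\dots,P_{j_4}U^{\sigma_4})$. We measure symbols by
\[
\|g\|_\la:=\int_{\R^3}|K_g(y)|\,\varpi(y)\,dy,\qquad\varpi(y):=1+\sum_l\la_l\min(|y_l|,|y_l|^{1/2}).
\]

\begin{lemma}\label{Symb}
We have $\|c^\sym\|_\la+\|m^\sym\|_\la\lesssim\tl_4^{1/2}\langle\tl_3\rangle^{3/2}\tl_1^{2N-1}$.
\end{lemma}

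\begin{proof}
Say that a factor {\it costs} $\Theta$ if, on the support of the cutoff, it is the Fourier transform of a measure whose total variation with weight $\varpi$ is $\lesssim\Theta$. Since $\varpi(y+y')\leq\varpi(y)\varpi(y')$ and $\|1\|_\la\lesssim1$, the norm of a product is at most the product of the costs. We use two rules.

(a) A function of some of the $\tau_l$ that is $C^5$ away from the origin and homogeneous of degree $2\beta$ costs $(\max\la_l)^\beta$. The maximum is over the variables present. Indeed, up to five derivatives $\la_l\pa_{k_l}$ of the function obey this bound on a slightly larger block. So, after a cutoff, its kernel decays like $\langle(\la_ly_l)_l\rangle^{-5}$.

(b) The factor $|k_l-k_{l'}|$ costs $\la'\langle\la'\rangle^{1/2}$, where $\la'=\max(\la_l,\la_{l'})$. Indeed, it equals $\la'\psi((k_l-k_{l'})/\la')$ with $\psi(x)=|x|\varphi(x/4)$, and $|\widehat\psi(z)|\lesssim\langle z\rangle^{-2}$. Only variables of size at most $\la'$ are involved, so on the corresponding line $\varpi\lesssim1+(\la'|z|)^{1/2}$.

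The factor $\kappa$ costs $\tl_4\langle\tl_4\rangle^{1/2}$. To see this, note that $\kappa$ is one of the $k_l$ if $\tl_3\geq2^{10}\tl_4$. Otherwise, if $\tl_2\geq2^{10}\tl_3$, it equals $\frac12(k_l+k_{l'}-|k_l-k_{l'}|)$ for the two lowest frequencies. In the remaining case all sizes are comparable, and $\kappa=\frac12(k_1+k_2-|k_1-k_3|-|k_1-k_4|)$.

By (a), $c_1$ costs $\tl_1^{2N-1}$. Next,
\[
m_1=\tau_1\tau_2\big(2\tau_4\ell[\tau_2,\tau_4]+\ell(\tau_2)\big)-\tau_3\tau_4\big(2\tau_2\ell[\tau_2,\tau_4]+\ell(\tau_4)\big).
\]
The constraint forces $\min(\la_1,\la_2)+\min(\la_3,\la_4)\lesssim\tl_3$. So $m_1$ costs $\tl_3^{1/2}\tl_1^{2N-1}$. This proves the bound for $\kappa c_1$ and $\kappa m_1$.

Finally, $\nu$ vanishes on the block unless $\la_2\lesssim\la_3$ and $\la_4\lesssim\la_1$, and then $\min(\la_2,\la_4)\approx\tl_4$. Put $\la'=\min(\la_1,\la_3)$ and $\la''=\max(\la_2,\la_4)$. Using one of the two formulas in \eqref{kernels}, $\nu$ costs $\la'\langle\la'\rangle^{1/2}$. By (a), $\Delta$ costs $\tl_4^{1/2}(\la'')^{2N-3/2}$. At least one of $\la',\la''$ is at most $\tl_3$, so $\nu\Delta$ costs $\tl_4^{1/2}\tl_3\langle\tl_3\rangle^{1/2}\tl_1^{2N-3/2}$. This proves the bound for $\nu\Delta$, and also for $\Phi\nu\Delta$, since $\Phi$ costs $\tl_1^{1/2}$. The bounds are invariant under permutations, so they hold after symmetrization.
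\end{proof}

\subsection{The correction}
We define $\mathcal C:=\sum_\la\Lambda_\la[c^\sym](U_{j_1}^{\sigma_1},\dots,U_{j_4}^{\sigma_4})$.

\begin{lemma}\label{Corr}
We have $|\mathcal C|\lesssim\e^2\cN^2$ and $\mathcal C(t_2)-\mathcal C(t_1)=\int_{t_1}^{t_2}\big(\Lambda[m]+O(\e^3\cN^2)\big)\,dt$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We estimate the integral over $\T$ of a product of four functions of type $O_{j_l}(1)$ by placing the two highest frequencies in $L^2$ and the other two in $L^\infty$. By Lemma \ref{Symb}, the sum over all blocks of such integrals, weighted by $\|c^\sym\|_\la+\|m^\sym\|_\la$, is at most a constant times
\begin{equation}\label{blocksum}
\e^2\cN^2\sum_{|j-j'|\leq C}\gamma_j\gamma_{j'}\frac{2^{(2N-1)j}}{\langle2^j\rangle^{2N-1}}\sum_{\tl_4\leq\tl_3}\frac{\tl_4^{1/2}}{\langle\tl_4\rangle^2\langle\tl_3\rangle^{1/2}}\lesssim\e^2\cN^2 .
\end{equation}
This gives the bound on $\mathcal C$. It also shows that, in the derivative of a block, we may discard any term that is $\e\varpi(y)$ times such a product.

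\smallskip
{\bf Step 2.} Fix a block. Let $g_l=U_{j_l}^{\sigma_l}$ and $\iota_l=\sigma_l$ for $l=1,2$. Let $g_l=\overline{U_{j_l}^{\sigma_l}}$ and $\iota_l=-\sigma_l$ for $l=3,4$. Then $\Phi=\sum_l\iota_l\sqrt{k_l}$, and by Lemma \ref{Dyad}
\[
\pa_tg_l=-b\,\pa g_l+i\iota_l\sqrt\mu\,|\pa|^{1/2}g_l+O_{j_l}(\e).
\]
We insert this in the time derivative of \eqref{block}, where $g_l$ is evaluated at $\al+y_l$, and discard the terms $O_{j_l}(\e)$. Next we replace $b(\al+y_l)$ and $\sqrt\mu(\al+y_l)$ by $b(\al)$ and $\sqrt\mu(\al)$. The errors can be discarded, because
\[
\la_l\|\delta_{y_l}b\|_\infty+\la_l^{1/2}\|\delta_{y_l}\sqrt\mu\|_\infty\lesssim\e\la_l\min(|y_l|,|y_l|^{1/2})+\e\la_l^{1/2}\min(|y_l|,1)\lesssim\e\varpi(y).
\]
The four transport terms now add up to $-b\,\pa_\al\prod_lg_l(\al+y_l)$. After an integration by parts they can be discarded too, since $\|b_\al\|_\infty\lesssim\e$.

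Four terms remain, each with the factor $\sqrt\mu(\al)$. Since $y_*=0$, we can attach this factor to $g_*$. By \eqref{half}, $\sqrt\mu\,|\pa|^{1/2}g_*=|\pa|^{1/2}(\sqrt\mu\,g_*)+O_{j_*}(\e)$. After this replacement, the four terms add up to $\Lambda_\la[i\Phi c^\sym]$, evaluated on the functions $U_{j_l}^{\sigma_l}$, with the one of index $*$ multiplied by $\sqrt\mu$.

\smallskip
{\bf Step 3.} By Lemma \ref{Div}, $i\Phi c^\sym=m^\sym$. Each of the four arguments is $P_{j_l}U^{\sigma_l}+O_{j_l}(\e)$. By \eqref{blocksum}, the sum over all blocks is therefore $\Lambda[m]+O(\e^3\cN^2)$. The sums converge absolutely, with bounds uniform in time, so we may integrate in time block by block.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Let $\mathcal E=\cH+E-\Re\mathcal C$. If $\e_0$ is small, then $\mathcal E\approx\cN^2$ by \eqref{equiv}, \eqref{Eequiv} and Lemma \ref{Corr}. The conservation of $\cH$ and Lemmas \ref{Incr} and \ref{Corr} give
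\[
|\mathcal E(t_2)-\mathcal E(t_1)|\lesssim\int_{t_1}^{t_2}\e(t)^3\cN(t)^2\,dt .
\]
This implies \eqref{growth}.\qed

\section{Proof of Lemma \ref{Conf}}\label{SecTech}

{\bf Step 1: composition.} If $X=\mathrm{id}+\xi$ with $\|\xi'\|_\infty$ small, and $0<r\leq N$, then
\begin{equation}\label{comp}
\|f\circ X\|_{H^r}\lesssim\|f\|_{H^r}+\|f'\|_\infty\|\xi\|_{H^r}.
\end{equation}
We prove this by Meyer's telescoping argument \cite{Me}. Let $X_j=\mathrm{id}+P_{\leq j}\xi$. Then $f\circ X=\sum_{j\geq0}g_j$, where $g_0=(P_{\leq0}f)\circ X_0$ and, for $j\geq1$,
\[
g_j=(P_jf)\circ X_j+P_j\xi\int_0^1(P_{\leq j-1}f')(X_{j-1}+zP_j\xi)\,dz .
\]
We have $X_j'\approx1$ and $\|\pa^nX_j\|_\infty\lesssim2^{(n-1)j}$ for $n\geq1$. By the chain rule,
\[
\|\pa^ng_j\|_2\lesssim_n2^{nj}(\|P_jf\|_2+\|f'\|_\infty\|P_j\xi\|_2),\qquad\|\pa^ng_0\|_2\lesssim_n\|f\|_2 .
\]
We estimate $P_{j'}g_j$ with $n=0$ if $j'\leq j$, and with $n>N$ otherwise. Summation gives \eqref{comp}.

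\smallskip
{\bf Step 2: the conformal map.} For real $\eta$ let $\xi=\Re(2i\Pi\eta)$. Then $\|\xi\|_{H^r}\leq\|\eta\|_{H^r}$ for all $r$, and $\|\xi'\|_{C^{11/4}}\lesssim\|\eta\|_{C^{15/4}}$. By \eqref{small}, the chain rule and \eqref{comp}, the map $\eta\mapsto h\circ(\mathrm{id}+\xi)$ preserves the set
\[
\big\{\|\eta\|_{C^{15/4}}\leq C\e,\ \|\eta\|_{H^N}\leq C\|h\|_{H^N}\big\}.
\]
This set is closed in $L^2$, and the map is a contraction in $L^2$. Let $\eta$ be the fixed point, and put $W=\xi+i\eta$. Then $W$ is $w=2i\Pi\eta$ plus a constant, and $Z=\al+W$ parametrizes the surface. Its extension to the lower half plane satisfies $|Z'-1|\lesssim\e$, so it maps conformally onto the fluid domain.

In the same way, $X^{-1}=\mathrm{id}+\widetilde\xi$ is obtained from the fixed point of $\widetilde\xi\mapsto-\xi\circ(\mathrm{id}+\widetilde\xi)$, and $\|\widetilde\xi\|_{H^N}\lesssim\|\xi\|_{H^N}$. So \eqref{comp} also applies to $X^{-1}$, and $\|\eta\|_{H^N}\approx\|h\|_{H^N}$.

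For fixed $R$, the map $(t,\eta)\mapsto\eta-h(\mathrm{id}+\xi,t)$ is $C^1$ on $H^3$, because $h\in C_tH^6\cap C^1_tH^5$. At the fixed point its derivative in $\eta$ is within $O(\e)$ of the identity. Hence $W\in C^1_tH^3$ by the implicit function theorem.

\smallskip
{\bf Step 3: the velocity.} Let $\psi=\phi\circ X$. In the conformal variable the complex potential is $2\Pi\psi$, up to a constant. Therefore
\begin{equation}\label{pot}
uZ_\al=2\pa\Pi\psi,\qquad2\cH=\|\psi\|_{\dot H^{1/2}}^2+\|h\|_2^2 .
\end{equation}
In particular $u$ is holomorphic, $u\in C^1_tH^2$, and $u(t)\in H^{N-1}$. By \eqref{small}, $\|\psi_\al\|_{C^{11/4}}\lesssim\e$ and $\|P_j\psi\|_\infty\lesssim\e2^{-j/2}$. The second bound controls the low frequencies of $\pa\Pi\psi$. So $\|u\|_{C^{11/4}}\lesssim\e$, and hence $\|V\|_{W^{1,\infty}}+\|B\|_{W^{1,\infty}}\lesssim\e$.

\smallskip
{\bf Step 4: equivalence of norms.} Let $r=N-1/2$. Since $u$ is holomorphic, $\Re u=V\circ X$ and $\Im u=-B\circ X$ have the same $H^r$ norm. By \eqref{comp}, the $H^r$ norms of $u$, $V$ and $B$ are therefore comparable, up to errors $O(\e\|h\|_{H^N})$. Moreover,
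\[
\omega_x-V=(Bh_x-T_Bh_x)-T_{B_x}h,\qquad\|\omega_x-V\|_{H^r}\lesssim\e\big(\|B\|_{H^r}+\|h\|_{H^N}\big).
\]
Here we used the standard paraproduct bounds $\|T_fg\|_{H^r}\lesssim\|f\|_\infty\|g\|_{H^r}$ and $\|fP_jg-T_fP_jg\|_{H^r}\lesssim\|f\|_{H^r}\|P_jg\|_\infty$, together with $\sum_j\|P_jh_x\|_\infty\lesssim\e$. Absorbing the small terms gives
\begin{equation}\label{top}
\|u\|_{H^r}+\|\eta\|_{H^N}\approx\|\omega_x\|_{H^r}+\|h\|_{H^N}.
\end{equation}
To justify the absorption, we first use the weight $\langle k\rangle^r(1+\delta|k|)^{-1/2}$ in place of $\langle k\rangle^r$. The norms are then finite by Step 3, and the dyadic estimates above hold uniformly in $\delta$. We then let $\delta\to0$.

It remains to compare the low frequencies. The formula $\|f\|_{\dot H^{1/2}}^2=\int_\T\Gamma(f,\bar f)$ shows that this norm is preserved, up to constants, by bi-Lipschitz changes of variable. So $\cH\approx\|\phi\|_{\dot H^{1/2}}^2+\|h\|_2^2$ by \eqref{pot}. Also $\|\omega-\phi\|_{\dot H^{1/2}}\lesssim\e\|h\|_{H^{1/2}}$. With \eqref{top} this gives
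\[
\cN^2\approx\cH+\|\eta\|_{H^N}^2+\|u\|_{H^{N-1/2}}^2 .
\]
Together with the H\"older bounds of Steps 2 and 3, this shows that $\eta\in\cS_{-1}$ and $u\in\cS_{-1/2}$. Finally $\|\eta\|_2\lesssim\cH^{1/2}$, and $\|P_{\leq0}u\|_2\lesssim\cH^{1/2}+\e\|u\|_2$ by \eqref{pot}. So we may pass to homogeneous norms, which completes the proof of \eqref{equiv}.\qed

\end{document}
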